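\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\Lang}{\mathcal L}
\newcommand{\Base}{\mathsf{RLL}_0}
\newcommand{\RLLL}{\mathsf{RLL}_{\Lang}}
\newcommand{\RLLD}{\mathsf{RLL}_{\Diamond}}
\newcommand{\nx}{{\bigcirc}}

\begin{document}

\title[A finite algebraic theory of $\omega$-regular languages]{A finite algebraic theory of $\omega$-regular languages, via `eventually' and `always'}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right-linear lattice expressions are a notation for alternating parity automata. Das and De axiomatised their equational theory over $\omega$-languages using quantified schemes that make $\mu$ and $\nu$ dual, and asked whether there is a finite quantifier-free axiomatisation. We show that there is. The duality schemes can be replaced by a single quantifier-free consequence of them: if $x$ and $y$ are complementary, then so are `eventually $x$' and `always $y$'. Our completeness proof is direct and does not rely on the completeness of the linear-time $\mu$-calculus. We also show that, over at least two letters, no finite set of equation schemes is complete, and that the new axiom cannot be replaced by finitely many closed equations.
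\end{abstract}

\maketitle

\section{Introduction}

\subsection{Finite axiomatisations of regular languages}

Two classical results describe how the equations between regular expressions can be axiomatised. Finitely many equations never suffice \cite{Red64,Con71}, but finitely many equations and implications between equations do \cite{Koz94}.

For infinite words, Das and De \cite{DD25a} proposed \emph{right-linear lattice} (RLL) expressions. These are built from letters, union, intersection, and least and greatest fixed points, and they denote exactly the $\omega$-regular languages. The evident axioms describe a distributive lattice, the action of the letters, and Park's induction and coinduction principles. We call this theory $\Base$. Das and De showed that it is incomplete, and their main theorem is that it becomes complete once we add two schemes making $\mu$ and $\nu$ dual.

These schemes have universally quantified premisses. As an alternative, Das and De show that one may postulate that every expression $e$ has a certain complement $e^c$, but this is an infinite family of axioms, defined by recursion on $e$. They leave open whether a finite quantifier-free axiomatisation exists, and compare the question with Redko's theorem \cite[\S6.1]{DD25a}.

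\subsection{One instance of duality is enough}

We prove the analogues of both classical results. As in \cite{DD25a}, the equations to be axiomatised are those between closed expressions. We count each of Park's schemes as one axiom. Write $\Diamond x$ for the set of words with some suffix in $x$, and $\Box y$ for the set of words with all suffixes in $y$. Both are given by simple RLL expressions.

Our main result, Theorem~\ref{thm:main}, is that $\Base$ becomes complete on adding the single axiom
\[
x\cap y=0 \ \text{ and }\ x+y=\top
\quad\implies\quad
\Diamond x\cap\Box y=0 \ \text{ and }\ \Diamond x+\Box y=\top .
\]
This axiom is provable in the theory of Das and De, so their completeness theorem is a corollary. Thus duality for one pair of fixed points yields duality for all closed fixed points, at every depth of alternation.

The result is sharp in two ways when there are at least two letters. First, no finite set of equation schemes is complete, even together with all valid schemes that mention no letters (Theorem~\ref{thm:noeq}). Second, no finite set of closed equations can replace the new axiom (Proposition~\ref{prop:ground}).

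\subsection{Roadmap}

Section~\ref{sec:prel} recalls RLL expressions and gives a one-step expansion for them. Section~\ref{sec:ax} presents the axiomatisation. In Section~\ref{sec:bool} we show that every closed expression provably has a complement, built by a few simple operations. From this we derive completeness in Section~\ref{sec:compl}. The negative results are in Section~\ref{sec:limits}, and Section~\ref{sec:concl} has some closing remarks.

\subsection{Related work}

RLL expressions extend the right-linear expressions of \cite{DD24}, and they also have a cyclic proof system \cite{DD25b}. The completeness proof in \cite{DD25a} is a reduction to Kaivola's theorem for the linear-time $\mu$-calculus \cite{Kai95,Dou17}. That reduction needs all complements to be available from the start, whereas our task is to construct them.

Several of our tools have precedents. The expansion lemma is a form of the guarded transformation \cite{Koz83}. Our marker systems are related to Wolper's automata connectives \cite{Wol83}. Our bound on chains of fixed points is in the spirit of the rank bounds of \cite{KV01} and the closure ordinal bounds of \cite{AL13}. Section~\ref{sec:compl} adapts the standard argument with atoms for temporal and dynamic logic \cite{GPSS80,KP81}.

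On the negative side, we use the equations familiar from \cite{Red64,Con71}. The closest earlier result is Sewell's \cite{Sew97}, which rules out finite sets of equation schemes for $\mu$-expressions without $\cap$ and $\nu$. Such results need not survive the addition of operations. For example, residuals make induction equational in action logic \cite{Pra90}, and negation does so in the modal $\mu$-calculus \cite{San03}. Santocanale \cite{San03} also shows that a non-monotone operation is essential for \emph{defining} least prefixed points by equations. Theorem~\ref{thm:noeq} concerns the weaker demand of deriving the true closed equations.

\section{Right-linear lattice expressions}
\label{sec:prel}

Fix a finite nonempty alphabet $\A$, with letters $a,b,\dots$.

\subsection{Expressions and their basic theory}

\textbf{Expressions} are given by the grammar
\[
e,f \quad::=\quad X \ \mid\ ae \ \mid\ e+f \ \mid\ e\cap f \ \mid\ \mu X e \ \mid\ \nu X e
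\]
and are taken up to renaming of bound variables. We put $0:=\mu XX$ and $\top:=\nu XX$, and $e\le f$ abbreviates $e+f=f$. In the \textbf{language model} $\Lang$, a closed expression $e$ denotes a set $\Lang(e)\subseteq\A^\omega$. Here $a$ prefixes a letter, $+$ and $\cap$ are union and intersection, and $\mu$ and $\nu$ are least and greatest fixed points.

\begin{definition}
The theory $\Base$ consists of the axioms of bounded distributive lattices for $(0,\top,+,\cap)$, the letter axioms
\begin{gather*}
a0=0,\qquad a(e+f)=ae+af,\qquad a(e\cap f)=ae\cap af,\\
ae\cap bf=0\quad(a\ne b),\qquad \top=\sum_{a\in\A}a\top,
\end{gather*}
and Park's schemes
\begin{align*}
e(\mu Xe(X))&\le\mu Xe(X), & e(f)\le f&\implies\mu Xe(X)\le f,\\
\nu Xe(X)&\le e(\nu Xe(X)), & f\le e(f)&\implies f\le\nu Xe(X).
\end{align*}
The last two implications are called \textbf{induction} and \textbf{coinduction}. The theory $\RLLL$ of \cite{DD25a} adds the duality schemes
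\begin{equation}\label{eq:dual}
\begin{aligned}
&\forall X,Y\,\big(\top\le X+Y\Rightarrow\top\le e(X)+f(Y)\big)\implies\top\le\mu Xe(X)+\nu Yf(Y),\\
&\forall X,Y\,\big(X\cap Y\le0\Rightarrow e(X)\cap f(Y)\le0\big)\implies\mu Xe(X)\cap\nu Yf(Y)\le0 .
\end{aligned}
\end{equation}
\end{definition}

For quantifier-free theories we use a restrictive notion of derivation. Only closed equations appear, closed instances of the axioms serve as rules, and equality is a congruence for $+$, $\cap$ and the letters. Completeness in this sense implies completeness in first-order logic.

We use the following standard consequences of $\Base$. Every expression is monotone in its free variables, and $\mu Xe$ and $\nu Xe$ are fixed points of $e$; see \cite[\S4]{DD25a}, where the proofs do not use \eqref{eq:dual}. We also use Beki\'c's principle \cite{Bek84,AN01}: a map on $n$-tuples given by expressions has a least prefixed point and a greatest postfixed point, both are fixed points, and both are given by expressions in the parameters of the map.

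\subsection{One-step expansions}

A \textbf{lattice term} is built from variables by $0,\top,+,\cap$, without letters or binders. Each occurrence of a letter in an expression has a \textbf{continuation}, defined inductively. The head occurrence in $af$ has continuation $f$. An occurrence with continuation $g(X)$ in $f$ has continuation $g(\sigma Xf)$ in $\sigma Xf$, for $\sigma\in\{\mu,\nu\}$. The other constructors leave existing continuations unchanged.

\begin{lemma}[Expansion]\label{lem:exp}
Let $e(\vec X)$ have letter occurrences $a_1,\dots,a_n$, with continuations $g_1,\dots,g_n$. There are lattice terms $t_0,\dots,t_n$ such that, for all closed values of $\vec X$, the theory $\Base$ proves
\[
e=t_0(\vec X,a_1g_1,\dots,a_ng_n),\qquad g_j=t_j(\vec X,a_1g_1,\dots,a_ng_n)\quad(1\le j\le n).
\]
The same terms work if each $a_j(\cdot)$ is replaced by an expression $O_j(\cdot)$ with no other free variable, the continuations now being formed from the arguments of the $O_j$.
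\end{lemma}

\begin{proof}
By induction on $e$. The cases of variables, letters, $+$ and $\cap$ are immediate. Let $e=\sigma Xf(X)$, and let $t_j$ and $g_j(X)$ be the terms and continuations for $f$. Suppress the other free variables, write $w(X)$ for the tuple $(a_jg_j(X))_j$, and put
\[
f_0(X):=t_0(0,w(X)),\qquad f_1(X):=t_0(\top,w(X)).
\]
We have $f_0\le f_1$, and distributivity gives $f(X)=f_0(X)+(X\cap f_1(X))$. So $f$ has the same prefixed points as $f_0$ and the same postfixed points as $f_1$. Hence
\begin{equation}\label{eq:guard}
\mu Xf(X)=\mu Xf_0(X),\qquad \nu Xf(X)=\nu Xf_1(X).
\end{equation}
If $\sigma=\mu$, then $e=t_0(0,w(e))$ and $g_j(e)=t_j\big(t_0(0,w(e)),w(e)\big)$, as required. If $\sigma=\nu$, use $\top$ in place of $0$. The construction of the terms does not depend on which operations the $a_j$ are, and the argument uses only their monotonicity. This gives the last assertion.
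\end{proof}

\section{A finite axiomatisation}
\label{sec:ax}

Define
\[
\nx x:=\sum_{a\in\A}ax,\qquad \Diamond x:=\mu Z(x+\nx Z),\qquad \Box x:=\nu Z(x\cap\nx Z).
\]
By the letter axioms, $\nx$ preserves $0,\top,+,\cap$, and $ax=a\top\cap\nx x$. By (co)induction, $\Diamond0=0$, $\Box\top=\top$ and $\Diamond\Diamond x=\Diamond x$.

\begin{definition}
The theory $\RLLD$ is $\Base$ together with the axiom
\begin{equation}\label{eq:C}\tag{C}
x\cap y=0 \ \text{ and }\ x+y=\top
\quad\implies\quad
\Diamond x\cap\Box y=0 \ \text{ and }\ \Diamond x+\Box y=\top .
\end{equation}
\end{definition}

\begin{theorem}[Soundness and completeness of $\RLLD$]\label{thm:main}
For closed expressions $e$ and $f$,
\[
\Lang(e)=\Lang(f)\iff\RLLD\vdash e=f .
\]
\end{theorem}

Soundness is clear, since a word either has a suffix in a given language or has all its suffixes in the complement, and not both. Completeness is proved in Sections~\ref{sec:bool} and~\ref{sec:compl}. We first record two consequences.

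\begin{corollary}[\cite{DD25a}]
$\RLLL$ is complete for closed equations.
\end{corollary}

\begin{proof}
It suffices to prove \eqref{eq:C} in $\RLLL$. Let $x$ and $y$ be complementary, and put $e(X)=x+\nx X$ and $f(Y)=y\cap\nx Y$. Then $\nx(X+Y)\le e(X)+f(Y)$ and $e(X)\cap f(Y)\le\nx(X\cap Y)$. So both premisses in \eqref{eq:dual} hold, and the conclusions are those of \eqref{eq:C}.
\end{proof}

We can also arrange that induction and coinduction are the only non-equational axioms, by using the interaction laws of Dunn's positive modal logic \cite{Dun95}.

\begin{corollary}
$\Base$ together with the two inequations
\[
\Diamond x\cap\Box y\le\Diamond(x\cap y),\qquad \Box(x+y)\le\Diamond x+\Box y
\]
is sound and complete for closed equations.
\end{corollary}

\begin{proof}
Both hold in $\Lang$. They imply \eqref{eq:C} because $\Diamond0=0$ and $\Box\top=\top$.
\end{proof}

\begin{example}[Both conclusions of \eqref{eq:C} are needed]
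Let $|\A|\ge2$, and take $x=b\top$ and $y=\sum_{a\ne b}a\top$. The open sets of the Cantor topology on $\A^\omega$ form a complete lattice, and so a model of $\Base$, as observed in \cite{DD25a}. There $\Diamond$ has its usual value and $\Box$ can only be smaller, so \eqref{eq:C} holds with its first conclusion alone. But $\Box y$ is empty, so $\Diamond x+\Box y\neq\top$.

The closed sets also form a model of $\Base$. There $\Box$ has its usual value and $\Diamond$ can only be larger, so \eqref{eq:C} holds with its second conclusion alone. But $\Diamond x$ is closed and dense, so $\Diamond x\cap\Box y\ne0$.
\end{example}

\section{The Boolean subalgebra of the term model}
\label{sec:bool}

Let $D$ be the set of closed expressions modulo equality in $\RLLD$. It is a bounded distributive lattice on which every expression acts monotonically, and it satisfies all the axioms. We shall define a Boolean subalgebra $B$ of $D$ by simple operations and then show that $B=D$.

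\subsection{Complements and locality}

The complemented elements of $D$ form a Boolean algebra, whose complement we write $\neg$. It contains each $a\top$. It is closed under $\nx$, with $\neg\nx x=\nx\neg x$, and hence under the letters. By \eqref{eq:C} it is closed under $\Diamond$ and $\Box$, with $\neg\Diamond x=\Box\neg x$.

Order and operations on tuples are taken componentwise. Tuples $u$ and $v$ \textbf{agree on} $h\in D$ if $h\cap u_i=h\cap v_i$ for all $i$. For complemented $u,v\in D^n$, put
\[
u\oplus v:=\sum_{i=1}^n\big((u_i\cap\neg v_i)+(\neg u_i\cap v_i)\big).
\]
Thus $u$ and $v$ agree on $h$ just if $h\le\neg(u\oplus v)$. A strict chain in $\{0,1\}^n$ has at most $n+1$ members. Consequently, in any Boolean algebra, a monotone sequence of $n$-tuples $v^0,\dots,v^{n+1}$ satisfies
\begin{equation}\label{eq:height}
\bigcap_{k=0}^{n}(v^k\oplus v^{k+1})=0 .
\end{equation}

\begin{lemma}[Locality]\label{lem:loc}
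Let $h$ be complemented, with $h\le\nx h$, and let $e$ be an expression. If $h\cap x_i\le y_i$ for all $i$, then $h\cap e(\vec x)\le e(\vec y)$. In particular, if $\vec x$ and $\vec y$ agree on $h$, then so do $e(\vec x)$ and $e(\vec y)$.
\end{lemma}

\begin{proof}
By induction on $e$. Variables, $+$ and $\cap$ are immediate. For letters,
\[
h\cap af(\vec x)\le\nx h\cap af(\vec x)=a(h\cap f(\vec x))\le af(\vec y).
\]
Let $z=\mu Zf(Z,\vec y)$. Since $h\cap(\neg h+z)\le z$, the inductive hypothesis gives $h\cap f(\neg h+z,\vec x)\le f(z,\vec y)=z$. So $\neg h+z$ is a prefixed point of $f(\cdot,\vec x)$, and therefore $h\cap\mu Zf(Z,\vec x)\le z$.

Let $z=\nu Zf(Z,\vec x)$. Then $h\cap z=h\cap f(z,\vec x)\le f(h\cap z,\vec y)$ by the inductive hypothesis, and coinduction gives $h\cap z\le\nu Zf(Z,\vec y)$.
\end{proof}

Taking $h=\Box\neg(u\oplus v)$, we see that any map $\Psi$ given by expressions satisfies
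\begin{equation}\label{eq:causal}
\Psi u\oplus\Psi v\le\Diamond(u\oplus v)
\end{equation}
whenever $u$, $v$, $\Psi u$ and $\Psi v$ are complemented.

\subsection{Marker systems}

A \textbf{step map} is a map $\Delta:D^n\to D^n$ of the form
\[
(\Delta x)_i=t_i(\vec p,\nx x_1,\dots,\nx x_n),
\]
where the $t_i$ are lattice terms and the parameters $\vec p$ are complemented. It sends complemented tuples to complemented tuples. If $u$ and $v$ agree on $h$, then $\Delta u$ and $\Delta v$ agree on $\nx h$. So for complemented $u,v$ we have
\begin{equation}\label{eq:step}
\Delta u\oplus\Delta v\le\nx(u\oplus v).
\end{equation}

A \textbf{marker} is a complemented element $m$ with $\Diamond m=\top$. A \textbf{marker system} is an equation in $x\in D^n$ of the form
\begin{equation}\label{eq:marker}
x=(m\cap w)+(\neg m\cap\Delta x),
\end{equation}
where $m$ is a marker, $w$ is a complemented tuple and $\Delta$ is a step map. On a word, such a system computes its value backwards from the next marked position.

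\begin{lemma}\label{lem:marker}
A marker system has exactly one solution in $D^n$, and this solution is complemented.
\end{lemma}

\begin{proof}
For a lattice term $t$, let $\bar t$ result from swapping $+$ with $\cap$ and $0$ with $\top$. Induction on $t$ shows
\[
t(\vec x)\cap\bar t(\vec y)\le\sum_j(x_j\cap y_j),\qquad
\bigcap_j(x_j+y_j)\le t(\vec x)+\bar t(\vec y).
\]
Let $\bar\Delta$ be the step map with terms $\bar t_i$ and parameters $\neg\vec p$. By Beki\'c's principle, \eqref{eq:marker} has a solution, and the system $x=(m\cap\neg w)+(\neg m\cap\bar\Delta x)$ has a solution $\bar u$. Let $u$ be any solution of \eqref{eq:marker}, and put
\[
y:=\bigcap_i(u_i+\bar u_i),\qquad z:=\sum_i(u_i\cap\bar u_i).
\]
The two inequalities above give $\nx y\le(\Delta u)_i+(\bar\Delta\bar u)_i$ and $(\Delta u)_i\cap(\bar\Delta\bar u)_i\le\nx z$ for all $i$. Splitting on $m$ and $\neg m$, we obtain
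\[
m+\nx y\le y,\qquad z\le\neg m\cap\nx z .
\]
Induction gives $\top=\Diamond m\le y$, and coinduction gives $z\le\Box\neg m=\neg\Diamond m=0$. So $u=\neg\bar u$, which also shows that $u$ is unique.
\end{proof}

\begin{definition}
Let $B$ be the least set of complemented elements of $D$ that contains $0$, is closed under $+$, $\neg$, $\Diamond$ and the letters, and contains the components of the solution of \eqref{eq:marker} whenever it contains $m$, the components of $w$ and the parameters of $\Delta$. A step map is \textbf{over $B$} if its parameters lie in $B$.
\end{definition}

\subsection{Eliminating fixed points}

We first handle fixed points of step maps. The idea is to use the positions where a tuple fails to be a fixed point as the marker of a system that repairs it.

\begin{lemma}[Saturation]\label{lem:sat}
Let $\Delta$ be a step map over $B$, and let $v\in B^n$.
\begin{enumerate}
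\item If $v\le\Delta v$, then the least prefixed point of $\Delta$ above $v$ in $D^n$ is a fixed point and lies in $B^n$.
\item If $\Delta v\le v$, then the greatest postfixed point of $\Delta$ below $v$ in $D^n$ is a fixed point and lies in $B^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1). For $u\in B^n$ with $u\le\Delta u$, define
\[
c(u):=u\oplus\Delta u,\qquad h:=\Box\neg c(u),\qquad m:=c(u)+h .
\]
Since $\Diamond m\ge\Diamond c(u)+h=\top$, the element $m\in B$ is a marker. Let $u'\in B^n$ be the unique fixed point of
\[
\Phi(x):=(m\cap\Delta u)+(\neg m\cap\Delta x).
\]
By uniqueness, $u'$ is both the least prefixed point and the greatest postfixed point of $\Phi$. We claim:
\begin{enumerate}
\item[(a)] $u\le u'\le\Delta u'$;
\item[(b)] if $z\in D^n$ satisfies $u\le z$ and $\Delta z\le z$, then $u'\le z$;
\item[(c)] $c(u')\le c(u)\le u\oplus u'$.
\end{enumerate}
For (a), we have $u\le\Delta u=\Phi(u)$, so $u\le u'$. Then $u'=\Phi(u')\le\Delta u'$. For (b), we have $\Phi(z)\le\Delta z\le z$.

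For (c), note that $u'$ agrees with $\Delta u$ on $m$. As $c(u)\le m$, this gives $c(u)\le u\oplus u'$. On $h$, the tuples $u'$, $\Delta u$ and $u$ all agree. By Lemma~\ref{lem:loc}, $\Delta u'$ then agrees with $\Delta u$ on $h$, and hence with $u'$. Also $\Delta u'$ agrees with $u'$ on $\neg m$. Since $h+\neg m=\neg c(u)$, we get $c(u')\le c(u)$.

Now put $v^0:=v$ and $v^{k+1}:=(v^k)'$. This sequence is increasing by (a). By (c), we have $c(v^n)\le v^k\oplus v^{k+1}$ for all $k\le n$, so $c(v^n)=0$ by \eqref{eq:height}. Thus $v^n$ is a fixed point above $v$. By (b) it is below every prefixed point above $v$.

For (2), use the same definitions and reverse every inequality between tuples. The proof of (c) is unchanged.
\end{proof}

For a general fixed point we alternate saturation with the operations supplied by the inductive hypothesis. This produces a chain of fixed points of a single step map. Two such fixed points that differ at one position differ at all later positions, and this bounds the length of the chain.

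\begin{proposition}\label{prop:BD}
$B=D$.
\end{proposition}

\begin{proof}
We show by induction on $e$ that $e$ and all its continuations take values in $B$ when their free variables do. Only fixed points need an argument. Let $e=\mu Xf(X)$, fix values in $B$ for its free variables, and suppress them. Let $x^*\in D$ be the value of $e$, and let $g(x)=(g_1(x),\dots,g_n(x))$ be the continuations of $f$. By the inductive hypothesis, $g$ maps $B$ into $B^n$. The continuations of $e$ have values $g(x^*)$, so it suffices to show $x^*\in B$.

Take the terms $t_j$ of Lemma~\ref{lem:exp} for $f$. For $x\in D$ and $y\in D^n$, put
\begin{gather*}
s(y):=t_0(0,a_1y_1,\dots,a_ny_n),\qquad
\Gamma(x,y)_j:=t_j(x,a_1y_1,\dots,a_ny_n),\\
\Delta y:=\Gamma(s(y),y).
\end{gather*}
Since $ay=a\top\cap\nx y$, the map $\Delta$ is a step map over $B$. We have $g(x)=\Gamma(x,g(x))$ for every $x\in D$. By \eqref{eq:guard}, $x^*$ is the least prefixed point of $x\mapsto s(g(x))$. In particular $x^*=s(g(x^*))$, so $g(x^*)$ is a fixed point of $\Delta$.

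\emph{Construction of a chain.} We define elements $x_k\in B$ satisfying
\begin{equation}\label{eq:inv}
x_k\le x^*,\qquad x_k\le s(g(x_k)),
\end{equation}
starting from $x_0:=0$. Given $x_k$, we have $g(x_k)=\Gamma(x_k,g(x_k))\le\Delta g(x_k)$. Let $v^k$ be the least prefixed point of $\Delta$ above $g(x_k)$. By Lemma~\ref{lem:sat}, it is a fixed point and lies in $B^n$. Put $x_{k+1}:=s(v^k)\in B$.

We have $x_k\le s(g(x_k))\le x_{k+1}$. Minimality gives $v^k\le g(x^*)$, so $x_{k+1}\le x^*$. Next consider $z:=v^k\cap g(x_{k+1})$, which lies above $g(x_k)$. It is a prefixed point of $\Delta$, because $\Delta z\le\Delta v^k=v^k$ and
\[
\Delta z=\Gamma(s(z),z)\le\Gamma(x_{k+1},g(x_{k+1}))=g(x_{k+1}).
\]
Minimality gives $v^k\le g(x_{k+1})$. Applying $s$ yields $x_{k+1}\le s(g(x_{k+1}))$, which completes \eqref{eq:inv} for $k+1$. We also obtain
\[
v^k\le g(x_{k+1})\le v^{k+1}.
\]

\emph{The chain stabilises.} Put $d_k:=v^k\oplus v^{k+1}$. As both tuples are fixed by $\Delta$, \eqref{eq:step} gives $d_k\le\nx d_k$. Let $\Psi y$ be the least prefixed point of $z\mapsto g(s(y))+\Delta z$. By Beki\'c's principle $\Psi$ is given by expressions, and $v^{k+1}=\Psi v^k$. So \eqref{eq:causal} gives $d_{k+1}\le\Diamond d_k$.

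We claim that $d_k\le\Diamond(d_0\cap\dots\cap d_k)$. This is clear for $k=0$. Assuming it for $k$, we have
\[
d_{k+1}\le d_{k+1}\cap\Diamond\Diamond(d_0\cap\dots\cap d_k)\le\Diamond(d_0\cap\dots\cap d_{k+1}),
\]
using $\Diamond\Diamond=\Diamond$ and Lemma~\ref{lem:loc} with $h=d_{k+1}$. By \eqref{eq:height} it follows that $d_n\le\Diamond0=0$, that is, $v^{n+1}=v^n$. Therefore
\[
s(g(x_{n+1}))\le s(v^{n+1})=s(v^n)=x_{n+1}.
\]
So $x^*\le x_{n+1}$, and with \eqref{eq:inv} we conclude $x^*=x_{n+1}\in B$.

For $e=\nu Xf(X)$, use $\top$ instead of $0$ in $s$ and $x_0$, and use Lemma~\ref{lem:sat}(2). Take $z:=v^k+g(x_{k+1})$, and let $\Psi y$ be the greatest postfixed point of $z\mapsto g(s(y))\cap\Delta z$. All inequalities involving the $x_k$, the $v^k$ and $z$ are reversed, and the argument about the $d_k$ is unchanged.
\end{proof}

\section{Completeness via atoms}
\label{sec:compl}

By soundness, $\Lang$ is well defined on $D$ and commutes with the lattice operations, the letters, $\Diamond$ and $\neg$. It remains to show that it sends only $0$ to the empty language. This is now straightforward, because the only eventualities in the definition of $B$ have the form $\Diamond c$.

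\begin{lemma}\label{lem:model}
If $x\in B$ and $x\ne0$, then $\Lang(x)\ne\varnothing$.
\end{lemma}

\begin{proof}
Choose a finite sequence of applications of the operations defining $B$ that produces $x$, $\top$ and every $a\top$. Let $F$ be the set of elements produced. Consider the atoms of the finite Boolean algebra generated by $F$, and write $\alpha\to\beta$ if $\alpha\cap\nx\beta\ne0$. Since $\nx$ preserves $\top$ and $+$, we have $\alpha\le\sum_{\alpha\to\beta}\nx\beta$. In particular every atom has a successor.

\emph{Edges respect equations.} Let $\alpha\to\beta$ and $y\in F$. The nonzero element $\alpha\cap\nx\beta$ lies below $y$ if $\alpha\le y$, and below $\neg y$ otherwise. It lies below $\nx y$ if $\beta\le y$, and below $\neg\nx y$ otherwise. So every equation of $D$ between Boolean combinations of such elements $y$ and $\nx y$ remains true in $\{0,1\}$, when we read $y$ as `$\alpha\le y$' and $\nx y$ as `$\beta\le y$'.

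\emph{Eventualities can be met.} Let $c\in F$ and $\alpha\le\Diamond c$. Let $r$ be the sum of the atoms reachable from $\alpha$ in zero or more steps, so that $r\le\nx r$. If none of them is below $c$, then $r\le\neg c\cap\nx r$. Coinduction gives $\alpha\le r\le\Box\neg c=\neg\Diamond c$, a contradiction. So some atom below $c$ is reachable from $\alpha$.

\emph{A word.} Build an infinite path $\alpha_0\to\alpha_1\to\cdots$ in stages, with $\alpha_0\le x$. Each stage is assigned some $c\in F$ with $\Diamond c\in F$, and each such $c$ is assigned to infinitely many stages. At a stage for $c$, if the last atom is below $\Diamond c$, extend the path to an atom below $c$. In either case, then add one more edge. Since edges respect $\Diamond c=c+\nx\Diamond c$, all these $c$ satisfy
\begin{equation}\label{eq:fair}
\alpha_i\le\Diamond c\iff\alpha_j\le c\text{ for some }j\ge i .
\end{equation}
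Each $\alpha_i$ is below $a_i\top$ for exactly one letter $a_i$. Put $\pi_i:=a_ia_{i+1}\cdots$.

We show that every $y\in F$ satisfies
\[
\alpha_i\le y\iff\pi_i\in\Lang(y)\qquad\text{for all }i,
\]
by induction along the construction of $F$. The Boolean cases are clear. For letters use $ay=a\top\cap\nx y$, and for $\Diamond$ use \eqref{eq:fair}.

Finally let $u$ solve a marker system \eqref{eq:marker} whose data satisfy the claim. As $\Diamond m=\top\in F$, \eqref{eq:fair} shows that $\alpha_i\le m$ for infinitely many $i$. Consider the two sequences in $\{0,1\}^n$ that record the truth values of $\alpha_i\le u_j$ and of $\pi_i\in\Lang(u_j)$. Both obey the recurrence \eqref{eq:marker}, with the same data. They therefore coincide at every marked position, and they coincide at $i$ whenever they coincide at $i+1$. So they coincide everywhere.

In particular $\pi_0\in\Lang(x)$.
\end{proof}

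\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose $\Lang(e)=\Lang(f)$. By Proposition~\ref{prop:BD}, both $e$ and $f$ lie in $B$, and hence so does $e\oplus f$. Its language is empty, so $e\oplus f=0$ by Lemma~\ref{lem:model}. Thus $e=f$ in $D$.
\end{proof}

\section{Limits of finite axiomatisation}
\label{sec:limits}

Throughout this section, $a$ and $b$ are distinct letters of $\A$.

\subsection{Equations do not suffice}

An \textbf{equation scheme} is an equation $\lambda=\rho$ between expressions that may also contain metavariables $F(\cdot,\dots,\cdot)$ of any arity. Free variables of a scheme count as nullary metavariables. An \textbf{instance} $\lambda\theta=\rho\theta$ replaces each metavariable by an expression with the corresponding argument places, possibly with further free variables, avoiding capture. For example, every axiom of $\Base$ other than induction and coinduction is an equation scheme.

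We now allow a liberal notion of derivation. A set $E$ of schemes \textbf{derives} the equations in the least congruence on all expressions, open or closed, that contains its instances. This includes congruence under $\mu$ and $\nu$.

For each $p\ge1$, the following equation is true in $\Lang$, since both sides denote $a^*b\A^\omega$:
\begin{equation}\label{eq:Rp}\tag{$R_p$}
\mu X(b\top+aX)=\sum_{h<p}a^h\,\mu X(b\top+a^pX).
\end{equation}

\begin{theorem}\label{thm:noeq}
Let $E$ be a possibly infinite set of equation schemes, each side of which contains at most $r$ occurrences of $a$. Suppose that every closed equation derived by $E$ is true in $\Lang$. Then $E$ does not derive \eqref{eq:Rp} for any prime $p>2^r$. In particular, no finite set of equation schemes is sound and complete for closed equations.
\end{theorem}

Schemes without letters, such as the general identities of fixed point theory, can thus be added freely without achieving completeness.

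To prove the theorem we insert, under every occurrence of $a$, an operator that eventually suppresses behaviour of period $p$. We then show that omitting it at a few occurrences makes no difference in the limit. Fix $r$ and a prime $p>2^r$.

For closed $e$, let $e[i]\in\{0,1\}$ be the truth value of $a^ib^\omega\in\Lang(e)$. Let $I$ be the set of occurrences of $a$ in $e$, with continuations $g_j$, and put $y(i):=(g_j[i])_{j\in I}$. For $i\ge1$ we have $(ag)[i]=g[i-1]$, while an expression headed by another letter has value $0$. So Lemma~\ref{lem:exp} provides monotone maps $P:\{0,1\}^I\to\{0,1\}^I$ and $P_0:\{0,1\}^I\to\{0,1\}$ such that
\[
y(i)=P(y(i-1)),\qquad e[i]=P_0(y(i-1))\qquad(i\ge1).
\]
In particular $y$ is eventually periodic. Say that a triple of positive integers $(K,q,M)$ \textbf{suits} $e$ if $p\nmid K$, $q$ is a power of $p$, $M\ge K$, and $y(i+Kq)=y(i)$ for all $i\ge M-K$. Any finitely many closed expressions are suited by a common triple.

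Given such a triple, define
\[
J(Z):=\nu Y\Big(Z\cap\Big(\sum_{i<M}a^ib\top+a^KY\Big)\Big).
\]
Then $J(g)[i]=g[i]$ for $i<M$, and $J(g)[i]=g[i]\wedge J(g)[i-K]$ for $i\ge M$. For $S\subseteq I$, let $e^S$ result from $e$ by replacing $a(\cdot)$ with $aJ(\cdot)$ at each occurrence in $S$. Let $g_j^S$ be the resulting continuations, as in the last part of Lemma~\ref{lem:exp}.

Finally, let $z:\mathbb Z\to\{0,1\}^I$ be the greatest $K$-periodic sequence such that
\begin{equation}\label{eq:z}
z(i)\le P(z(i-1))\ \text{ for all }i,\qquad z(i)\le y(i)\ \text{ for }i\ge M-K .
\end{equation}
It exists because the sequences satisfying these conditions are closed under pointwise joins. It does not depend on $S$.

\begin{lemma}\label{lem:clip}
Suppose that there are at most $r$ distinct expressions $g_j^S$ with $j\notin S$. Then, for all large $i$, we have $e^S[i]=P_0(z(i-1))$, and $J(g_j^S)[i]=z_j(i)$ for each $j\in S$.
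\end{lemma}

\begin{proof}
Put $x_j(i):=J(g_j^S)[i]$ for $j\in S$, and $x_j(i):=g_j^S[i]$ for $j\notin S$. By Lemma~\ref{lem:exp}, for $i\ge1$ we have $g_j^S[i]=P(x(i-1))_j$ and $e^S[i]=P_0(x(i-1))$. It therefore suffices to show that $x(i)=z(i)$ for large $i$.

Restriction to $\{b^\omega\}$ is a complete lattice homomorphism that turns $b(\cdot)$ into the identity and every other letter into the constant $0$. So the value of an expression at position $0$ does not depend on what stands under $a$, and $x(0)=y(0)$. It follows that $x(i)=y(i)$ for $i<M$. For $i\ge M$ we have
\[
x_j(i)=\begin{cases}P(x(i-1))_j\wedge x_j(i-K)&\text{if }j\in S,\\ P(x(i-1))_j&\text{if }j\notin S.\end{cases}
\]
Induction on $i$, using \eqref{eq:z}, gives $z(i)\le x(i)\le y(i)$ for all $i\ge M-K$.

For $j\in S$, the sequence $x_j$ is non-increasing in steps of $K$ from $M-K$ on, so it is eventually $K$-periodic. Among the other coordinates there are at most $r$ distinct sequences. Hence, for large $i_0$, the tuples $x(i_0+hK)$ with $h\ge0$ take at most $2^r$ values. So $x(i_1)=x(i_1+\ell K)$ for some $i_1\ge i_0$ and some $\ell$ with $1\le\ell\le2^r$. By the recurrence, $x$ is $\ell K$-periodic from $i_1$ on.

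Let $\bar x:\mathbb Z\to\{0,1\}^I$ be the $\ell K$-periodic sequence that eventually equals $x$, and put
\[
z'(i):=\bigvee_{h<\ell}\bar x(i+hK).
\]
This sequence is $K$-periodic. Since $\bar x(i)\le P(\bar x(i-1))$ and $P$ is monotone, $z'$ satisfies the first condition in \eqref{eq:z}. For the second, let $i\ge M-K$ and $h<\ell$. As $\ell<p$, the numbers $\ell$ and $q$ are coprime. Choose a large $h'$ with $h'\equiv h\pmod\ell$ and $h'\equiv0\pmod q$. Then
\[
\bar x(i+hK)=x(i+h'K)\le y(i+h'K)=y(i).
\]
So $z'$ satisfies \eqref{eq:z}, whence $\bar x\le z'\le z$. Together with $z\le x$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noeq}]
Suppose that $E$ derives \eqref{eq:Rp}. Then there is a sequence $e_0,\dots,e_n$ from its left side to its right side in which consecutive terms have the form $C[\lambda\theta]$ and $C[\rho\theta]$. Here $\lambda=\rho$ or its converse is in $E$, and $C$ is a context with one hole, which may bind variables. Substituting $0$ for any free variables, we may assume that every $e_k$ is closed. Choose a triple that suits them all. A superscript $J$ will mean that $J$ has been inserted under every occurrence of $a$ in an expression, context or substitution.

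We claim that $e_k^J[i]=e_{k+1}^J[i]$ for large $i$. Write $e_k=C[\lambda\theta]$ and $e_{k+1}=C[\rho\theta]$. The closed equation
\begin{equation}\label{eq:clipped}
C^J[\lambda\theta^J]=C^J[\rho\theta^J]
\end{equation}
is derived by $E$, so it is true in $\Lang$. Its left side is $e_k^S$, where $S$ omits just the occurrences of $a$ that come from $\lambda$ itself.

One occurrence in $\lambda$ may have many copies in $e_k$, since the expression replacing a metavariable may repeat its arguments. However, all these copies have the same continuation in $e_k^S$. Indeed, substitution avoids capture, so the free variables of a copy of a subexpression of $\lambda$ are bound only in $C$ or by copies of binders of $\lambda$. By induction from the root of $\lambda$, all copies of a given subexpression therefore become the same closed expression when these variables are replaced by their fixed points.

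So Lemma~\ref{lem:clip} applies to $e_k^S$. It also applies to $e_k^J$, where no occurrence is omitted. Hence $e_k^S[i]=e_k^J[i]$ for large $i$. The same reasoning applies to the right side of \eqref{eq:clipped} and $e_{k+1}^J$, and the claim follows.

It remains to compare the two ends. The expression $e_0=\mu X(b\top+aX)$ has one occurrence of $a$, with continuation $e_0$, and $e_0[i]=1$ for all $i$. So $P(1)=P_0(1)=1$ and $z$ is constantly $1$. Thus $e_0^J[i]=1$ for large $i$.

In $e_n$, each occurrence of $a$ has continuation $a^h\mu X(b\top+a^pX)$ for some $h<p$. This has value $1$ at $i$ just if $i\equiv h\pmod p$. As $p\nmid K$, the sequence $z$ is constantly $0$. After one unfolding, $e_n^J$ is a sum of $b\top$ and expressions $aJ(g_j^I)$. By Lemma~\ref{lem:clip}, $e_n^J[i]=0$ for large $i$. This contradicts the claim.
\end{proof}

\subsection{Closed equations do not suffice}

We now keep induction and coinduction, and show that the variables in \eqref{eq:C} are needed. The proof refines the topological countermodel of \cite{DD25a}. It uses two known facts: closed expressions denote $\omega$-regular languages \cite{DD25a}, and such languages are recognised by finite $\omega$-semigroups \cite{PP04}.

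\begin{proposition}\label{prop:ground}
No extension of $\Base$ by finitely many closed equations true in $\Lang$ is complete.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}, the added equations have derivations in $\RLLD$. These apply \eqref{eq:C} to finitely many pairs $(x_i,y_i)$ of closed expressions. Let $\mathcal O$ be the topology on $\A^\omega$ generated by the sets $u\A^\omega$ and $u\Lang(\Box y_i)$, for $u\in\A^*$. It is a complete lattice closed under the letters. So it is a model of $\Base$, with fixed points computed among the open sets.

We have $\mathcal O(e)\subseteq\Lang(e)$, by induction on $e$ with open values for the free variables. For $\mu$, the interior of the true least fixed point is an open prefixed point. For $\nu$, an open postfixed point is also a postfixed point in $\Lang$.

Suppose that $x_i$ and $y_i$ are complementary in $\mathcal O$. They are complementary in $\Lang$ too, so they have the same values in both models. The sets $\Lang(\Diamond x_i)$ and $\Lang(\Box y_i)$ are then open, and so they are the values of $\Diamond x_i$ and $\Box y_i$ in $\mathcal O$. Thus every step of the chosen derivations is sound in $\mathcal O$, and $\mathcal O$ satisfies the added equations.

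Choose $N\ge1$ such that replacing one factor $a^N$ of an infinite word by $a^{2N}$ never changes membership in any $\Lang(\Box y_i)$. For this it suffices that $a^N$ be idempotent in the recognising semigroups. Let $x:=a^{N+1}\top$, and let $y$ be the sum of the $u\top$ over all other words $u$ of length $N+1$.

The word $(a^Nb)^\omega$ is not in $\Lang(\Diamond x)$. Every basic neighbourhood of it contains a word obtained by doubling a sufficiently late block $a^N$, and this word is outside $\Lang(\Box y)$. So $(a^Nb)^\omega$ is not in the open set $\mathcal O(\Box y)$ either. Hence $\Diamond x+\Box y=\top$, which is true in $\Lang$, fails in $\mathcal O$.
\end{proof}

\section{Concluding remarks}
\label{sec:concl}

The closed RLL theory of $\omega$-languages has a finite quantifier-free axiomatisation and, over at least two letters, no finite equational one. Two questions remain outside these results.

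\subsection{Open expressions}

Completeness does not extend to open expressions when $|\A|\geq 2$, either for $\RLLD$ or for $\RLLL$. The inequation $\nu Y(aY)\cap X\le aX$ holds in $\Lang$ for all $X$, because $a^\omega$ is its own tail. It fails in the powerset of $\omega$, with $aX:=\{i: i+1\in X\}$ and all other letters constantly empty, and this structure is a model of both theories. We do not know whether the open equations of $\Lang$ have a finite quantifier-free axiomatisation.

\subsection{Size of derivations}

The proof of Proposition~\ref{prop:BD} eliminates fixed points one at a time and uses its inductive hypothesis repeatedly at each of them. We have not tried to bound the resulting derivations. It would be interesting to know whether $\RLLD$ proves that $e$ and the expression $e^c$ of \cite{DD25a} are complementary by derivations of size polynomial in $e$.

\end{document}
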